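\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\U}{\mathscr U}
\newcommand{\V}{\mathscr V}
\newcommand{\W}{\mathscr W}
\newcommand{\K}{\mathscr K}
\newcommand{\M}{\mathscr M}
\newcommand{\N}{\mathscr N}
\newcommand{\cS}{\mathcal S}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\PrL}{\mathbf{Pr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\op}{^{\mathrm{op}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
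\newtheorem{remark}[theorem]{Remark}

\renewenvironment{proof}{\par\noindent{\sc Proof:} }{~\hfill$\Box$\par\vskip 10pt}

\begin{document}

\title[Adjoints in Cauchy completions]{Absolute colimits, lax colimits, and
adjoints in the Cauchy completion of enriched higher categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, over any presentably symmetric monoidal base, the full Cauchy
completion of enriched $(\infty,n)$-categories preserves the existence of
adjoints, separately in each dimension and on each side. This answers a
question of Reutter and Zetto. It follows that, among fully Cauchy complete
enriched $(\infty,n)$-categories, every dualizable object is fully dualizable.
\end{abstract}

\maketitle

What it takes for a category to be Cauchy complete depends on where it is
enriched. For a metric space, seen as a category enriched in $[0,\infty]$, it
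is the convergence of Cauchy sequences \cite{Lawvere}. For an ordinary category
it is the splitting of idempotents. Over abelian groups one needs finite direct
sums as well, and over spectra also cofibres and desuspensions. In each case
the completion adjoins just the {\em absolute} colimits, those which all
enriched functors preserve \cite{Street}.

The construction can be iterated. Given a higher category, one first completes
its hom-categories, and then completes the result as a category enriched in
Cauchy complete categories. In dimension two this leads to the splitting of
separable monads and their non-unital relatives \cite{CR,DR,Kammermeier}, and
in general to the higher idempotents of Gaiotto and Johnson-Freyd \cite{GJF}.
Reutter and Zetto \cite{RZ} have defined this {\em full Cauchy completion} for
$(\infty,n)$-categories whose $n$-morphisms form objects of an arbitrary
presentably symmetric monoidal $\infty$-category $\V$.

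Much of the interest in these completions comes from topological field theory.
According to the cobordism hypothesis \cite{TFT}, a framed extended field
theory is determined by a fully dualizable object, and so one would like a
supply of higher categories in which everything has adjoints. If completion
preserves this property, then such categories can be produced in every
dimension, starting from examples in which the property is trivial.

Gaiotto and Johnson-Freyd anticipated that it does, and sketched an argument.
Reutter and Zetto gave a proof when $\V$ is the $\infty$-category of spaces
\cite[Theorem~C]{RZ}. For general $\V$ they proved that completion preserves
the property that all {\em 1-morphisms} have both adjoints
\cite[Proposition~D]{RZ}. This settles the case $n=2$. They ask, in the
Question following that proposition, whether adjoints at all levels are
preserved when $n>2$. Over spaces every new object is a higher retract of an
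old one, and their proof is a calculation with such retracts. Over other bases,
such as chain complexes, the new objects need not be of this form: see
Example~\ref{ex:line}.

We shall see that the answer is yes, for every $\V$ and every $n$. In fact each
dimension and each side can be treated on its own: {\em if $1\le k<n$ and all
$k$-morphisms of a $\V$-enriched $(\infty,n)$-category have right adjoints,
then so do all $k$-morphisms of its full Cauchy completion}, and likewise for
left adjoints. This is Theorem~\ref{thm:main}.

The main step is Theorem~\ref{thm:absolute}, which says that an absolute
colimit of arrows with right adjoints again has a right adjoint. The given
adjoints are not assumed to commute with the maps in the diagram, so one cannot
just take their colimit. They do, however, induce an adjoint on the {\em lax}
colimit. Once each hom-category has been replaced by its category of
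presheaves, the absolute colimit becomes a retract, in the ordinary sense, of a
lax one. The required adjoint is then obtained by splitting one idempotent, and
it turns out to be representable. No description of the absolute colimits is
needed.

We fix notation in Section~\ref{sect:cauchy}, and discuss the passage to
presheaves in Section~\ref{sect:local}. Lax colimits are the subject of
Section~\ref{sect:lax}. In Section~\ref{sect:exact} we deal with 1-morphisms,
proving a one-sided form of \cite[Proposition~D]{RZ}, and in
Section~\ref{sect:higher} with higher morphisms. Section~\ref{sect:dual}
contains the applications to dualizability. From \cite{RZ} we use only the
foundations of the theory, and none of the results about adjoints.

\section{Cauchy completion}\label{sect:cauchy}

From now on ``category'' means $\infty$-category, and ``2-category'' means
$(\infty,2)$-category. We write $\Cat$ for the category of small categories.
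In this section we recall what is needed about enriched categories
\cite{GH,Hinich,Heine,RZ0}, and introduce a convenient way of saying that one
object is an absolute colimit of others.

\subsection{Presheaves}

By a {\em base} we mean a presentably symmetric monoidal category $\U$. Write
$\PrL_\U$ for the symmetric monoidal 2-category of presentable $\U$-modules. We
call its objects simply {\em modules} and its morphisms {\em linear functors};
thus linear functors preserve colimits and tensors. A module is in particular a
large $\U$-category, and linear functors and their transformations are
enriched. A set of objects {\em generates} its closure under colimits and
tensors. An object $m$ is {\em atomic} if $\Hom(m,-)$ is linear. A left adjoint
in $\PrL_\U$ preserves atomic objects.

We use the following facts, for which see \cite[Sections~2--4]{RZ} and the
references above.

\begin{enumerate}[(P1)]
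\item A small $\U$-category $A$ embeds fully in a module $PA=P_\U A$ of
presheaves, in which its objects are atomic generators. Linear functors
$PA\to\M$ are equivalent to $\U$-functors $A\to\M$, and $P(A\op)$ is the module
of $\U$-functors $A\to\U$. A $\U$-functor $f:A\to B$ induces an adjunction
$f_!\dashv f^*$ in $\PrL_\U$, and $f_!:PA\to PB$ is fully faithful if $f$ is.
\item Call $A$ {\em Cauchy complete} if all atomic presheaves on it are
representable. Such $\U$-categories form a reflective subcategory $\U^+$ of the
category $\Cat(\U)$ of small $\U$-categories. The reflection $QA$ of $A$
consists of the atomic presheaves, and $PA\simeq PQA$. Both $\Cat(\U)$ and
$\U^+$ are bases, and $Q$ is symmetric monoidal.
\item The functor $P:\U^+\to\PrL_\U$ is symmetric monoidal and preserves
colimits.
\end{enumerate}

Recall also that the underlying category of a colimit in $\PrL_\U$ is the limit
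of the corresponding diagram of right adjoints \cite[Section~5.5.3]{HTT}.

Let $\W=\U^+$. The underlying category functor $\W\to\Cat$ has a symmetric
monoidal left adjoint. Thus every $\W$-category has an underlying 2-category,
and every $\W$-module has tensors by small categories. An adjunction in a
$\W$-category will always mean one in the underlying 2-category. A {\em
transformation} between $\W$-functors $D\to E$ is a $\W$-functor
$[1]\otimes D\to E$, or equivalently a 1-morphism of the internal hom $[D,E]$.

\subsection{Domination}

\begin{definition}
Let $\cS$ be a set of objects of a small $\U$-category $A$. An object $x$ is
{\em dominated} by $\cS$ if it lies in the submodule of $PA$ generated by
$\cS$. If this holds for all $x$, we say that $\cS$ dominates $A$.
\end{definition}

Regarding $\cS$ as a full subcategory, the submodule in question is $P\cS$.
Thus $x$ is dominated by $\cS$ just when it is isomorphic, in $PA$, to an
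object of $Q\cS$. In particular the objects of $A$ dominate $QA$; and if $A$ is
Cauchy complete, the objects dominated by $\cS$ form a copy of $Q\cS$.

\begin{lemma}\label{lem:dom}
\begin{enumerate}[(i)]
\item If $x$ is dominated by $\cS$, and $F$ is a $\U$-functor, then $Fx$ is
dominated by $F\cS$.
\item If $x$ is dominated by $\cS$ in $A$, then it is so in $A\op$.
\item Given dominating sets for the terms of a diagram in $\U^+$, their images
dominate the colimit. Given dominating sets for $A,B\in\U^+$, the corresponding
objects $a\otimes b$ dominate $A\otimes B$.
\item If $x$ is dominated by $\cS$, then $x$ is the colimit in $PA$ of a
simplicial object whose terms have the form $\coprod_{s\in\cS}u_s\otimes s$,
with $u_s\in\U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $F_!$ is linear. For (ii) we may suppose that $A$
consists of $\cS$ and $x$, so that $P\cS\to PA$ is an equivalence. By (P1),
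restriction $P(A\op)\to P(\cS\op)$ is then an equivalence, hence so is its left
adjoint. Part (iii) follows from (P3), since a colimit of modules is generated
by the images of the coprojections, and a tensor product by the elementary
tensors. For (iv), the evaluation functor $P\cS\to\prod_{s\in\cS}\U$ is
conservative, preserves colimits, and has the left adjoint
$(u_s)\mapsto\coprod u_s\otimes s$. We may therefore take the bar resolution of
$x$ \cite[Proposition~4.7.3.14]{HA}.
\end{proof}

When the base is itself of the form $\U^+$, domination of an object gives rise
to domination one dimension higher.

\begin{lemma}\label{lem:identity}
Let $\W=\U^+$, and let $x$ be an object of a $\W$-category $E$ which is
dominated by $\cS$. Then in the $\U$-category $E(x,x)$, the identity $1_x$ is
dominated by the composites
$$\xymatrix{x\ar[r]^-{\pi}&s\ar[r]^-{\sigma}&x}$$
with $s\in\cS$.
\end{lemma}

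\begin{proof}
Resolve $x$ in $P_\W E$ as in Lemma~\ref{lem:dom}(iv), and apply the linear
functor $\Hom(x,-)$. This exhibits $E(x,x)$ as a colimit in $\W$ of coproducts
of objects $w_s\otimes E(x,s)$. By Lemma~\ref{lem:dom}(iii), it is dominated by
the images of the objects $t\otimes\pi$, with $t\in w_s$ and $\pi\in E(x,s)$.
Such an image is $\sigma\pi$, where $\sigma$ is the composite
$s\to w_s\otimes s\to x$ determined by $t$.
\end{proof}

\subsection{Full Cauchy completion}\label{sect:full}

Fix a base $\V$, and put
$$0\Cat(\V)=\V_0=\V,\qquad n\Cat(\V)=\Cat\bigl((n-1)\Cat(\V)\bigr),\qquad
\V_n=(\V_{n-1})^+.$$
The objects of $n\Cat(\V)$ will be called {\em $\V$-$n$-categories}, and those
of $\V_n$ {\em fully Cauchy complete}; in \cite{RZ} the notation for $\V_n$ is
$n\mathrm{Cat}_+(\V)$. The inclusion of $\V_n$ in $n\Cat(\V)$ has a symmetric
monoidal left adjoint $C\mapsto\widehat C$, the full Cauchy completion. It is
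formed by first replacing each $C(c,d)$ by its full Cauchy completion, and then
applying $Q$ over the base $\V_{n-1}$. Thus the objects of $C$ dominate the
$\V_{n-1}$-category $\widehat C$, and for two such objects we have
$\widehat C(c,d)\simeq\widehat{C(c,d)}$.

Let $1\le k<n$. A 1-morphism of $C$ is an object of some $C(c,d)$, and its
adjoints are taken in the underlying 2-category of $C$. For $k>1$, a
$k$-morphism of $C$ is a $(k-1)$-morphism of some $C(c,d)$, and its adjoints
are taken there. Adjunctions are preserved by all morphisms of
$\V$-$n$-categories. We say that $C$ {\em has adjoints} if its $k$-morphisms
have left and right adjoints whenever $1\le k<n$.

\begin{example}\label{ex:line}
Let $\V$ be the derived category of a field $\Bbbk$. Then $\V_1$ consists of
the small idempotent complete stable $\Bbbk$-linear categories, and has unit
$\Perf(\Bbbk)$. The objects dominated by the unit are the dualizable ones; that
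is, the smooth and proper ones \cite{Toen}. Among these is
$\Perf(\mathbb P^1)$. Its identity functor is not a retract of any functor
which factors through a finite power $\Perf(\Bbbk)^r$. For if it were, every
line bundle would be a summand of a finite sum of shifts of $r$ fixed objects,
contrary to the Krull--Schmidt theorem. Thus the domination in
Lemma~\ref{lem:identity} cannot be reduced to retracts and direct sums.
\end{example}

\section{Local cocompletion}\label{sect:local}

The adjoints we are looking for will first be constructed in a 2-category with
larger hom-categories. We begin with two ways of recognizing an adjunction, and
then explain why the enlargement does no harm.

\subsection{Adjunctions}\label{sect:adj}

Let $f:a\to b$ be a 1-morphism of a 2-category $\K$. A 2-morphism $h\to kf$ is
a {\em left extension} along $f$ if it induces equivalences
$\Map(k,k')\simeq\Map(h,k'f)$ for all $k'$. If $f$ has a right adjoint, then
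left extensions along $f$ exist, and are preserved by postcomposition with any
1-morphism. Conversely, a left extension $1_a\to gf$ which is preserved by
postcomposition with $f$ is the unit of an adjunction $f\dashv g$. This is
\cite[Section~X.7, Theorem~2]{CWM}, whose proof applies in the homotopy
2-category of $\K$.

Dually, a 2-morphism $fk\to h$ is a {\em right lifting} through $f$ if it
induces equivalences $\Map(k',k)\simeq\Map(fk',h)$. A right lifting
$fg\to1_b$ which is preserved by precomposition with $f$ is the counit of an
adjunction $f\dashv g$.

The next lemma is well known, and is a special case of
\cite[Proposition~E]{RZ}. It rests on Par\'e's observation that one triangle
identity suffices when idempotents split
\cite[Section~IV.1, Exercise~4]{CWM}.

\begin{lemma}\label{lem:retract}
Suppose that the hom-categories of $\K$ are idempotent complete. If $f$ is a
retract, in the category of arrows of $\K$, of a 1-morphism $f'$ with a right
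adjoint, then $f$ has a right adjoint.
\end{lemma}

\begin{proof}
We are given a diagram
$$\xymatrix{
a\ar[r]^{s_a}\ar[d]_f&a'\ar[r]^{r_a}\ar[d]^{f'}&a\ar[d]^f\\
b\ar[r]_{s_b}&b'\ar[r]_{r_b}&b}$$
whose composite is the identity of $f$. Let $f'\dashv g'$, and put
$h=r_ag's_b$. The unit and counit give 2-morphisms
$$\eta:1_a\simeq r_as_a\to r_ag'f's_a\simeq hf
\qquad\textrm{and}\qquad
\epsilon:fh\simeq r_bf'g's_b\to r_bs_b\simeq1_b,$$
and the triangle identity for $f'$ gives $\epsilon f\cdot f\eta\simeq1_f$. Thus
the composite of the maps of presheaves on $\K(b,a)$
$$\Map(f-,1_b)\longrightarrow\Map(-,h)\longrightarrow\Map(f-,1_b)$$
induced by $\eta$ and $\epsilon$ is the identity. Since $\K(b,a)$ is idempotent
complete, $\Map(f-,1_b)$ is represented by some $g$, and we obtain $i:g\to h$
and $p:h\to g$ with $pi\simeq1_g$ and $ip\simeq h\epsilon\cdot\eta h$.

Now pass to the homotopy 2-category. There $\eta$ and $\epsilon$ define an
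adjunction between $f$ and $(h,ip)$ in the local Cauchy completion, as in
\cite[Section~2.1]{BLS}, and we have just split the idempotent. Explicitly,
take $pf\cdot\eta$ as unit and $\epsilon\cdot fi$ as counit. Since
$\epsilon\cdot f(ip)=\epsilon\cdot\epsilon fh\cdot f\eta h=\epsilon$, the two
triangle composites are $\epsilon f\cdot f\eta=1_f$ and
$p\cdot h\epsilon\cdot\eta h\cdot i=pipi=1_g$.
\end{proof}

\subsection{The 2-category $E^\sharp$}

For the rest of this section and the next two, we fix a base $\U$ and write
$\W=\U^+$. Unadorned, $P$ will mean $P_\U$.

Let $E$ be a $\W$-category, possibly large. By (P3) we may change base along
$P$, to obtain a $\PrL_\U$-category with the same objects and with homs
$PE(a,b)$. We write $E^\sharp$ for it, and also for its underlying 2-category.
Composition is given by convolution \cite{Day}, and is linear in each variable.
The hom-categories of $E^\sharp$ are cocomplete, and so idempotent complete.
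The Yoneda embeddings give a locally fully faithful 2-functor $E\to E^\sharp$.
Since change of base is lax monoidal, $\W$-functors and their transformations
induce 2-functors and transformations between the 2-categories $E^\sharp$.
Hom-wise presheaves are used to study adjoints also in \cite[Section~6]{RZ}.

\begin{lemma}\label{lem:descent}
If a 1-morphism $f:a\to b$ of $E$ has a right adjoint in $E^\sharp$, then it
has one in $E$.
\end{lemma}

\begin{proof}
Let $g\in PE(b,a)$ be the right adjoint. Precomposition with $g$ is a linear
functor $PE(a,a)\to PE(b,a)$, and it is left adjoint in $\PrL_\U$ to
precomposition with $f$. It therefore preserves atomic objects, and so
$g=1_a\circ g$ is atomic. Since $E(b,a)$ is Cauchy complete, $g$ is
representable. The unit and counit then lie in $E$, by full faithfulness of the
Yoneda embeddings.
\end{proof}

\section{Lax colimits}\label{sect:lax}

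We now show that an absolute colimit of arrows with adjoints has an adjoint, by
comparing it with a lax colimit.

\subsection{Two properties of lax colimits}

Let $I$ be a small category, and let $K:I\op\to\Cat$ send $i$ to the
undercategory $I_{i/}$. For a $\W$-module $\N$, the {\em lax colimit} of a
diagram $X:I\to\N$ is the coend
$$K*X=\int^{i}K(i)\otimes X_i;$$
that is, the colimit of the objects $K(j)\otimes X_i$ indexed by the twisted
arrows $i\to j$ of $I$. The functors $K(j)\to1$ induce a comparison
$$q:K*X\longrightarrow\colim X.$$
All of this is preserved by linear functors.

For $z\in\N$, the category of 1-morphisms $K*X\to z$ is the $K$-weighted limit
of the functor $\N(X-,z):I\op\to\Cat$. By \cite[Proposition~7.1]{GHN}, the
$K$-weighted limit of a functor $I\op\to\Cat$ is the category of all sections
of the associated cartesian fibration over $I$, naturally in the functor. In
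particular, a 1-morphism $h:K*X\to z$ has components $h_i:X_i\to z$, and a
2-morphism is invertible if its components are.

\begin{lemma}\label{lem:laxadj}
Let $f:X\to Y$ be a morphism of diagrams $I\to\N$. If each $f_i$ has a right
adjoint, then so does $K*f$.
\end{lemma}

\begin{proof}
Fix $z\in\N$. Precomposition with $f$ is a functor from the cartesian fibration
of $\N(Y-,z)$ to that of $\N(X-,z)$. It preserves cartesian arrows, and it has
a left adjoint on each fibre. By \cite[Proposition~7.3.2.6]{HA}, any such
functor has a left adjoint relative to $I$. Passing to sections, we see that
every $h:K*X\to z$ has a left extension along $K*f$, whose components are left
extensions along the $f_i$.

Since invertibility is detected on components, it follows that a 2-morphism
$h\to k\circ(K*f)$ is a left extension if and only if each component
$h_i\to k_if_i$ is one. This last condition is preserved by postcomposition
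with any $z\to z'$, because the $f_i$ have right adjoints. Thus the left
extension of the identity along $K*f$ exists and is preserved by $K*f$, and the
criterion of Section~\ref{sect:adj} applies.
\end{proof}

\begin{lemma}\label{lem:laxepi}
Let $X:I\to\W$ be a diagram, with comparison $q:K*X\to\colim X$. Then the
counit $q_!q^*\to1$ on $P(\colim X)$ is invertible.
\end{lemma}

\begin{proof}
The $\U$-functor $q$ is the colimit, over the twisted arrows of $I$, of the
projections $K(j)\otimes X_i\to X_i$. By (P3), $q^*$ is therefore the limit of
the corresponding restriction functors, and these are the constant diagram
functors
$$PX_i\longrightarrow P(K(j)\otimes X_i)\simeq\Fun(K(j)\op,PX_i).$$
Each $K(j)$ has an initial object and so is weakly contractible; thus these
functors are fully faithful. Hence so is their limit $q^*$.
\end{proof}

\subsection{Absolute colimits of adjoints}

The comparison $q$ need not have a section. If the colimit is atomic, however,
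it acquires one in the local cocompletion. This is reminiscent of the flexible
weights of \cite{BKPS}, which are the retracts of their own pseudo resolutions.

\begin{proposition}\label{prop:section}
Let $\M$ be a $\W$-module, and $X:I\to\M$ a diagram whose colimit $x$ is
atomic. Then $q:K*X\to x$ has a section in $\M^\sharp$.
\end{proposition}

\begin{proof}
Since $\Hom(x,-):\M\to\W$ is linear, the $\U$-functor
$$\bar q=\Hom(x,q):\Hom(x,K*X)\longrightarrow\Hom(x,x)$$
is the comparison for the diagram $\Hom(x,X-)$ in $\W$. The presheaf
$e=\bar q^{\,*}(1_x)$ is a 1-morphism $x\to K*X$ of $\M^\sharp$, and
$q\circ e=\bar q_!\,\bar q^{\,*}(1_x)\simeq1_x$ by Lemma~\ref{lem:laxepi}.
\end{proof}

Combining these results, we obtain a version of \cite[Proposition~E]{RZ} which
is valid over any base.

\begin{theorem}\label{thm:absolute}
Let $\alpha:F\to G$ be a transformation between $\W$-functors $D\to E$ of small
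$\W$-categories, and let $x\in D$ be dominated by $\cS$. If $\alpha_s$ has a
right adjoint for each $s\in\cS$, then $\alpha_x$ has a right adjoint. The same
is true for left adjoints.
\end{theorem}

\begin{proof}
Passing to $D\op$ and $E\op$ interchanges left and right adjoints, so by
Lemma~\ref{lem:dom}(ii) it is enough to consider right adjoints.

Put $\M=P_\W D$ and $\N=P_\W E$, and extend $\alpha$ to a transformation
between linear functors $\M\to\N$. Then $m\mapsto\alpha_m$ is a linear functor
$\M\to\Fun([1],\N)$. By Lemma~\ref{lem:dom}(iv), $x$ is the colimit of a
diagram $X:\Delta\op\to\M$ whose terms have the form
$\coprod_s w_s\otimes s$. The component of $\alpha$ at such a term is
$\coprod_s w_s\otimes\alpha_s$. This has a right adjoint, since tensoring with
an object of $\W$ and forming coproducts are linear functors, and so
2-functors. By Lemma~\ref{lem:laxadj}, the arrow
$\alpha_{K*X}\simeq K*\alpha_X$ has a right adjoint in $\N$, and so also in
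$\N^\sharp$.

Being representable, $x$ is atomic. By Proposition~\ref{prop:section} it is a
retract of $K*X$ in $\M^\sharp$. Now $\alpha$ induces a transformation between
2-functors $\M^\sharp\to\N^\sharp$, with the same components, and so $\alpha_x$
is a retract of $\alpha_{K*X}$ in the category of arrows of $\N^\sharp$. It has
a right adjoint in $\N^\sharp$ by Lemma~\ref{lem:retract}, hence in $\N$ by
Lemma~\ref{lem:descent}, and hence in the full subcategory $E$.
\end{proof}

\begin{example}
There is no such result for colimits in general. Take $\U$ to be the category
of spaces. Each functor $[n]\to[0]$ has a right adjoint, which picks out the
top element. The colimit of these arrows along the initial segment inclusions
is $\omega\to[0]$, which has none.
\end{example}

\section{Exact morphisms}\label{sect:exact}

Theorem~\ref{thm:absolute} will take care of $k$-morphisms for $k>1$. For
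1-morphisms we need a different argument. It is related to the use of rigidity
in \cite[Section~6]{RZ}, but we phrase it in terms of exact squares, in the
sense of Guitart \cite{Guitart}; in this form it needs adjoints on one side
only.

\subsection{Closure properties}

Fix a small $\W$-category $E$ and a 1-morphism $f:a\to b$ of $E$. Let
$\M=P_\W(E\op)$ be the module of $\W$-functors $E\to\W$, and write
$h_z=E(z,-)$. Each $N\in\M$ gives a $\U$-functor $Nf:Na\to Nb$, and we write
simply $f_!\dashv f^*$ for the induced adjunction on presheaves. A morphism
$y:N\to N'$ of $\M$ gives a commutative square in $\PrL_\U$
$$\xymatrix{
PNa\ar[r]^{y_!}\ar[d]_{f_!}&PN'a\ar[d]^{f_!}\\
PNb\ar[r]_{y_!}&PN'b}$$
whose mate is a transformation $\beta_y:y_!f^*\to f^*y_!$ of linear functors
$PNb\to PN'a$. Call $y$ {\em exact} if $\beta_y$ is invertible. Since mates are
compatible with pasting, exact morphisms are closed under composition.

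\begin{lemma}\label{lem:exact}
\begin{enumerate}[(i)]
\item A morphism with a left adjoint in $\M$ is exact.
\item For $w\in\W$ and an object $t$ of $w$, the morphism
$t\otimes N:N\to w\otimes N$ is exact.
\item Let $y_i:N_i\to N$ be exact morphisms whose images dominate $Nb$, and let
$y:N\to N'$. If each $yy_i$ is exact, then so is $y$.
\item If $y$ is dominated in $\Hom(N,N')$ by exact morphisms, then $y$ is
exact.
\item If all morphisms in a small diagram in $\M$ are exact, then so are the
coprojections into its colimit.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $PNa=\M^\sharp(h_a,N)$ and $PNb=\M^\sharp(h_b,N)$. In these terms
$f_!$ is precomposition with the morphism $h_b\to h_a$ induced by $f$, while
$y_!$ is postcomposition with $y$. If $\ell\dashv y$, then $f_!$ commutes with
the adjunctions $\ell_!\dashv y_!$, and so the mate $\ell_!f_!\to f_!\ell_!$ of
the square is invertible. On passing to right adjoints, this mate becomes
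$\beta_y$.

(ii) By (P3), the square is obtained by tensoring $t:\U\to Pw$ with
$f_!:PNa\to PNb$. The adjunction $f_!\dashv f^*$ lies in $\PrL_\U$, so the
adjunction on the right of the square is its tensor product with $Pw$, and
$t\otimes-$ commutes with the two adjunctions.

(iii) By pasting, $\beta_y$ is invertible on the image of each
$y_{i!}:PN_ib\to PNb$. These images generate $PNb$, and $\beta_y$ is a
transformation of linear functors.

(iv) Let $\cS$ be the given set of exact morphisms, and let $w=Q\cS$ be the
full subcategory of $\Hom(N,N')$ which it dominates. The evaluation
$w\otimes N\to N'$ restricts along $t\otimes N$ to $t$, for each $t\in w$.
Letting $t$ range over $\cS$, we see from (ii), (iii), and
Lemma~\ref{lem:dom}(iii) that the evaluation is exact. Now take $t=y$ and use
(ii) again.

(v) Each $f^*$ preserves colimits, and so has a right adjoint $f_*$ as an
ordinary functor. On passing to right adjoints, $\beta_y$ becomes the mate
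$y^*f_*\to f_*y^*$ of the square $f^*y^*\simeq y^*f^*$. Thus $y$ is exact just
when this square of restriction functors is right adjointable. By (P3), the
functor $f^*$ for the colimit is the limit of the functors $f^*$ for the terms.
In a limit of functors with right adjoints, formed along right adjointable
squares, the projections are again right adjointable
\cite[Corollary~4.7.4.18]{HA}.
\end{proof}

\subsection{Adjoints for 1-morphisms}

\begin{theorem}\label{thm:one}
Let $E$ be a small $\W$-category dominated by $\cS$. Suppose that for all
$s,s'\in\cS$, the $\U$-category $E(s,s')$ is dominated by 1-morphisms with
right adjoints. Then every 1-morphism of $E$ has a right adjoint. The same is
true for left adjoints.
\end{theorem}

\begin{proof}
As before, the second statement is the first one for $E\op$. Fix $f:a\to b$. We
shall show that every morphism of $\M$ is exact.

If $s'\to s$ has a right adjoint, then the induced $h_s\to h_{s'}$ has a left
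adjoint. Since $\Hom(h_s,h_{s'})\simeq E(s',s)$, parts (i) and (iv) of
Lemma~\ref{lem:exact} show that all morphisms $h_s\to h_{s'}$ with
$s,s'\in\cS$ are exact.

Call $N\in\M$ {\em covered} if there is a small family of exact morphisms
$y_i:h_{s_i}\to N$, with $s_i\in\cS$, whose images dominate $Nz$ for every
$z\in E$. For such an $N$ and for $s\in\cS$, the $\U$-category
$\Hom(h_s,N)\simeq Ns$ is dominated by the composites $h_s\to h_{s_i}\to N$,
which are exact. By (iv), every morphism $h_s\to N$ is exact. It now follows
from (iii) that every morphism between covered objects is exact.

Each $h_s$ with $s\in\cS$ is covered, by its identity. Using
Lemma~\ref{lem:dom}(iii), we see from (ii) that covered objects are closed
under tensors, and from (v) and the previous paragraph that they are closed
under colimits. But the $h_s$ generate $\M$, by Lemma~\ref{lem:dom}(ii). Thus
all objects are covered, and all morphisms are exact.

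Finally take $N=h_b$, and put $g=f^*(1_b)\in PE(b,a)$. The counit
$\epsilon:fg\to1_b$ is a right lifting through $f$ in $E^\sharp$. Let
$y:h_b\to h_a$ be precomposition with $f$. The component of $\beta_y$ at $1_b$
is the map $gf\to f^*(f)$ corresponding to $\epsilon f:fgf\to f$. Since it is
invertible, $\epsilon f$ is again a right lifting. By Section~\ref{sect:adj} we
have $f\dashv g$ in $E^\sharp$, and Lemma~\ref{lem:descent} completes the
proof.
\end{proof}

\section{Higher adjoints}\label{sect:higher}

We return to the bases $\V_m$ of Section~\ref{sect:full}. We state the
intermediate results for right adjoints; they hold for left adjoints with the
same proofs.

\subsection{Admissible functors}

To make the induction work, we turn the existence of adjoints into a property
of functors. Let $1\le k<m$, and let $X,Y\in\V_m$. Call a morphism $T:X\to Y$
{\em $k$-admissible} if it sends each $k$-morphism of $X$ to one with a right
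adjoint. Any composite having a $k$-admissible factor is $k$-admissible, and
$1_X$ is $k$-admissible just when all $k$-morphisms of $X$ have right adjoints.
For $k>1$, to say that $T$ is $k$-admissible is to say that each
$$T_{x,x'}:X(x,x')\longrightarrow Y(Tx,Tx')$$
is $(k-1)$-admissible. The morphisms $X\to Y$ are the objects of the internal
hom $[X,Y]\in\V_m$, which is a $\V_{m-1}$-category.

\begin{lemma}\label{lem:admissible}
If $T$ is dominated in $[X,Y]$ by a set $\cS$ of $k$-admissible functors, then
$T$ is $k$-admissible.
\end{lemma}

\begin{proof}
We use induction on $k$, for all $m>k$ at once. Note that
$\V_{m-1}=(\V_{m-2})^+$, since $m\ge2$.

Suppose that $k=1$. A 1-morphism $u:x\to x'$ of $X$ gives a transformation
between the $\V_{m-1}$-functors $[X,Y]\to Y$ which evaluate at $x$ and at $x'$.
Its component at $S$ is $Su$, which has a right adjoint when $S\in\cS$. By
Theorem~\ref{thm:absolute}, $Tu$ has a right adjoint.

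Suppose that $k>1$, and fix $x,x'\in X$. Evaluation at $x'$, the functor
$T_{x,x'}$, and composition in $Y$ together define a morphism of $\V_{m-1}$
$$\Psi:[X,Y](T,T)\longrightarrow\bigl[X(x,x'),\,Y(Tx,Tx')\bigr],\qquad
\Psi(\theta)=\theta_{x'}\circ T_{x,x'}(-).$$
By Lemma~\ref{lem:identity}, $1_T$ is dominated by the composites $\sigma\pi$,
where $\pi:T\to S$, $\sigma:S\to T$, and $S\in\cS$. Thus
$\Psi(1_T)=T_{x,x'}$ is dominated by the functors $\Psi(\sigma\pi)$. Naturality
of $\pi$ gives
$$\Psi(\sigma\pi)=\sigma_{x'}\circ\pi_{x'}\circ T_{x,x'}(-)\simeq
\sigma_{x'}\circ S_{x,x'}(-)\circ\pi_x.$$
This has $S_{x,x'}$ as a factor, and so is $(k-1)$-admissible. By the inductive
hypothesis, $T_{x,x'}$ is $(k-1)$-admissible too.
\end{proof}

\begin{proposition}\label{prop:homs}
Let $1\le k<m$, and let $E$ be a small $\V_m$-category dominated by $\cS$. If
the $k$-morphisms of $E(s,s')$ have right adjoints for all $s,s'\in\cS$, then
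so do the $k$-morphisms of $E(x,y)$ for all $x,y\in E$.
\end{proposition}

\begin{proof}
First let $s\in\cS$, and consider the morphism
$$E(y,y)\longrightarrow[E(s,y),E(s,y)]$$
of $\V_m$ given by postcomposition. By Lemmas~\ref{lem:identity}
and~\ref{lem:dom}(i), the identity functor of $E(s,y)$ is dominated by functors
which factor through some $E(s,s')$ with $s'\in\cS$. These are $k$-admissible,
and so by Lemma~\ref{lem:admissible} the $k$-morphisms of $E(s,y)$ have right
adjoints.

Now use the morphism $E(x,x)\to[E(x,y),E(x,y)]$ given by precomposition. In the
same way, the identity functor of $E(x,y)$ is dominated by functors which
factor through some $E(s,y)$. These are $k$-admissible by the first step, and
Lemma~\ref{lem:admissible} applies again.
\end{proof}

\subsection{The completion theorem}

\begin{theorem}\label{thm:main}
Let $\V$ be a presentably symmetric monoidal category, let $C$ be a small
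$\V$-$n$-category, and let $1\le k<n$. If every $k$-morphism of $C$ has a right
adjoint, then so does every $k$-morphism of the full Cauchy completion
$\widehat C$. The same is true for left adjoints. In particular, if $C$ has
adjoints then so does $\widehat C$.
\end{theorem}

\begin{proof}
We use induction on $k$, for all $n>k$ at once. Recall that $\widehat C$ is a
$\V_{n-1}$-category dominated by the objects of $C$, and that
$\widehat C(c,d)\simeq\widehat{C(c,d)}$ for any two of these.

Suppose that $k=1$. The $\V_{n-2}$-category $\widehat C(c,d)$ is dominated by
the images of the 1-morphisms $c\to d$ of $C$. These have right adjoints, since
$C\to\widehat C$ preserves adjunctions. Thus Theorem~\ref{thm:one} applies,
with $\U=\V_{n-2}$.

Suppose that $k>1$. The $(k-1)$-morphisms of each $C(c,d)$ have right adjoints,
and so by the inductive hypothesis do those of $\widehat C(c,d)$. By
Proposition~\ref{prop:homs}, with $m=n-1$, the same holds for
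$\widehat C(x,y)$ for all $x,y\in\widehat C$. But the $(k-1)$-morphisms of
these are the $k$-morphisms of $\widehat C$.
\end{proof}

The last sentence of the theorem answers the Question in
\cite[Section~1]{RZ}.

\section{Dualizability}\label{sect:dual}

Throughout this section $n\ge1$. An algebra $A$ in a base can be regarded as an
enriched category $BA$ with one object. When $A$ is a monoidal
$\V$-$n$-category, duals for its objects are the same thing as adjoints for the
1-morphisms of $BA$.

\subsection{Fully dualizable objects}

\begin{corollary}\label{cor:duals}
Let $C$ be a symmetric monoidal $\V$-$n$-category which has adjoints, and whose
objects have duals. Then the same is true of $\widehat C$.
\end{corollary}

\begin{proof}
The $\V$-$(n+1)$-category $BC$ has adjoints. By Theorem~\ref{thm:main} so does
its full Cauchy completion, and this contains $B\widehat C$ as a full
subcategory.
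\end{proof}

The corollary applies in particular to the unit of $n\Cat(\V)$, in which every
$k$-morphism with $k<n$ is equivalent to an identity. Thus the unit of $\V_n$
has duals and adjoints.

Now let $R$ be any commutative algebra in $\V_n$. The category $\Mod_R(\V_n)$
is enriched in $\V_n$, and so has an underlying symmetric monoidal
$(\infty,n+1)$-category. An object of the latter is {\em fully dualizable} if
it lies in a symmetric monoidal subcategory in which objects have duals, and
$k$-morphisms have both adjoints for $1\le k\le n$ \cite[Section~2.3]{TFT}.

\begin{corollary}\label{cor:fd}
Let $R$ be a commutative algebra in $\V_n$ with duals and adjoints. Then every
dualizable object $M$ of $\Mod_R(\V_n)$ is fully dualizable, and the
$\V$-$n$-category $M$ itself has adjoints. In particular, this holds for every
dualizable object of $\V_n$.
\end{corollary}

\begin{proof}
We have $\Mod_R(\V_n)=P_{\V_n}(BR)$. Since this is generated under colimits by
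the free modules $w\otimes R$, an $R$-module $M$ is atomic just when
$N\otimes_R\Hom_R(M,R)\to\Hom_R(M,N)$ is invertible for all $N$; that is, just
when it is dualizable. Thus the full symmetric monoidal subcategory of
dualizable modules is $Q(BR)=\widehat{BR}$. This has adjoints by
Theorem~\ref{thm:main}, and hence so does its hom-object
$\Hom_R(R,M)\simeq M$. For the last statement, take $R$ to be the unit.
\end{proof}

\begin{example}
Let $\V$ be the derived category of a commutative ring. For $n=1$ we recover
the familiar fact that smooth and proper dg categories are fully dualizable.
Corollary~\ref{cor:fd} is the corresponding statement for dg $n$-categories,
for every $n$, and it holds equally over any commutative ring spectrum. Granted
the cobordism hypothesis, each dualizable object of $\V_n$ determines a framed
extended field theory of dimension $n+1$.
\end{example}

\subsection{Rigidity}

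Finally we see that for monoidal categories, duals for objects are forced by
two finiteness conditions. Call an algebra $A$ in $\V_n$ {\em proper} if it is
dualizable as an object of $\V_n$, and {\em smooth} if it is atomic as an
$A$-bimodule in $\V_n$; compare \cite[Section~4.6.4]{HA}.

\begin{corollary}\label{cor:rigid}
Let $A$ be a smooth and proper algebra in $\V_n$. Then every object of $A$ has
a left and a right dual, and $Q(BA)$ is a fully dualizable object of
$\V_{n+1}$.
\end{corollary}

\begin{proof}
The modules $P_{\V_n}(BA)$ and $P_{\V_n}((BA)\op)$ are dual in $\PrL_{\V_n}$,
and their tensor product is the category of $A$-bimodules. The coevaluation
sends the unit of $\V_n$ to the bimodule $A$, and the evaluation sends the free
bimodule $A\otimes A$ to the object $A$. By hypothesis, both of these are
atomic. By (P1) and (P3), the evaluation, the coevaluation, and the triangle
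identities between them therefore come from $\V_{n+1}$. Thus $Q(BA)$ is
dualizable there. By Corollary~\ref{cor:fd} it is fully dualizable and has
adjoints. In particular the 1-morphisms of its full subcategory $BA$, which are
the objects of $A$, have both adjoints.
\end{proof}

\end{document}
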